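# Higher signatures of manifolds with boundary without a spectral gap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Leichtnam, Lott and Piazza proved that the higher signatures of a manifold with boundary are homotopy invariants when the boundary has a spectral gap in the middle degree. We replace the gap by a lower bound on the middle Novikov–Shubin invariant $\alpha$. For a virtually abelian group the higher eta invariant always converges, a higher signature of degree $p$ is a homotopy invariant if $\alpha>p-1$, and this bound is optimal for every nonzero class. For a virtually nilpotent group of class $r$ the condition $\alpha>rp$ suffices.

## 0. Introduction

Let $\Gamma$ be a finitely generated group, $M$ a compact oriented smooth manifold and $\nu:M\to B\Gamma$ a continuous map. Let $\tau\in H^p(\Gamma;\mathbb C)$. We assume throughout that $p\ge1$ and $p\equiv\dim M \pmod 2$. For closed $M$, the Novikov Conjecture predicts that $\langle L(TM)\cup\nu^*\tau,[M]\rangle$ is an oriented-homotopy invariant. When $M$ has a boundary, Lott [L2] proposed to replace this number by

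$$\sigma_M(\tau)=\int_M L(TM)\wedge\omega_\tau-\eta_\tau(\partial M).\tag{0.1}$$

Here

1. $L(TM)$ is the $L$-form of a metric which is a product near $\partial M$;
2. $\omega_\tau$ is the closed form of [L1], built from a cutoff function on the $\Gamma$-cover $M'$, which represents a universal nonzero multiple of $\nu^*\tau$;
3. $\eta_\tau(\partial M)$ is a higher eta invariant, which depends only on the boundary data.

We say that $\sigma_M(\tau)$ is an *oriented-homotopy invariant* if $\sigma_{M_1}(\tau)=\sigma_{M_2}(\tau)$ whenever there is an orientation-preserving homotopy equivalence of pairs $h:(M_2,\partial M_2)\to(M_1,\partial M_1)$ with $\nu_1\circ h\simeq\nu_2$.

The relevant feature of $F=\partial M$ is the small spectrum of its $\Gamma$-cover $F'$ in the middle degree. Put

$$N_F(t)=\begin{cases}\operatorname{Tr}_\Gamma 1_{(0,t^2]}\big(d^*d\text{ on }\Omega^{m-1}_{(2)}(F')\big)&\text{if }\dim F=2m-1,\\[2pt] \operatorname{Tr}_\Gamma 1_{[0,t^2]}\big(\Delta\text{ on }\Omega^{m}_{(2)}(F')\big)&\text{if }\dim F=2m,\end{cases}$$

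$$\alpha(F)=\sup\{\beta: N_F(t)=O(t^\beta)\text{ as }t\to0\}.$$

The number $\alpha(F)$ is a homotopy invariant [GS].

The main theorem of Leichtnam, Lott and Piazza [LLP] implies the homotopy invariance of (0.1) for virtually nilpotent and for hyperbolic groups, under the *gap assumption* that $N_F$ is constant near $0$. If $\dim F$ is even, one also chooses a Lagrangian in the middle cohomology. The algebraic approach of Leichtnam, Lück and Kreck [LLK] and Wahl's later proof [Wa4] retain a gap assumption. For the $L^2$-signature, which is the case $p=0$, no assumption is needed [LS].

In Section 3 we define $\eta_\tau(\partial M)$ as a limit which makes sense without a gap. If $M$ is even-dimensional and the gap assumption holds, it is the invariant of [LLP]. Our first result determines how far the assumption can be relaxed for virtually abelian groups.

**Theorem 0.1.** *Let $\Gamma$ be virtually abelian.*

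*(a) The limit defining $\eta_\tau(\partial M)$ exists for every $(M,\nu)$.*

*(b) If $\alpha(\partial M)>p-1$ then $\sigma_M(\tau)$ is an oriented-homotopy invariant.*

*(c) For every $\tau\ne0$ there is an $(M,\nu)$ with $\alpha(\partial M)=p-1$ for which invariance fails. It still fails if $\eta_\tau$ is replaced by any other function of the boundary data.*

For general $\Gamma$, we say that $\tau$ has *weight at most $w$* if its restriction to a subgroup of finite index is represented by a cocycle which is a polynomial of total degree at most $w$ (see Section 2). We then fix such a cocycle. For virtually abelian groups we always use the alternating multilinear cocycle on a free abelian subgroup.

**Theorem 0.2.** *Let $\Gamma$ be any finitely generated group and let $\tau$ have weight at most $w$. If $\alpha(\partial M)>w$ then $\eta_\tau(\partial M)$ exists and $\sigma_M(\tau)$ is an oriented-homotopy invariant. If $\Gamma$ is virtually nilpotent of class $r$, then every $\tau\in H^p(\Gamma;\mathbb C)$ has weight at most $rp$.*

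Call $F$ *admissible for $\tau$* if $\alpha(F)$ satisfies the hypothesis of Theorem 0.1(b) or that of Theorem 0.2. We obtain Novikov additivity along such hypersurfaces.

**Corollary 0.3.** *If $M=M_+\cup_FM_-$ is closed and $F$ is admissible for $\tau$, then*

$$\mathrm{const.}\,\langle L(TM)\cup\nu^*\tau,[M]\rangle=\sigma_{M_+}(\tau)+\sigma_{M_-}(\tau).$$

**Corollary 0.4.** *In the situation of Corollary 0.3, the higher signature of $M$ associated to $\tau$ depends only on the separate oriented-homotopy types over $B\Gamma$ of the pairs $(M_\pm,\partial M_\pm)$. In particular, it is unchanged by cutting and pasting along $F$.*

Let us comment on the scope of these results. We do not know the optimal bound for nonabelian nilpotent groups, and classes of infinite weight are not treated. When $\dim M$ is odd, our hypotheses on $\alpha$ force the middle $L^2$-cohomology of $\partial M'$ to vanish, so Lagrangians do not enter.

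Novikov–Shubin conditions have been used before to define $L^2$-eta forms of families; see [AGS]. There the form degree comes from a parameter manifold rather than from $\Gamma$. The closest analytic precedent is the theorem of Schulz-Baldes and Stoiber [SS, Theorem 5.3.12] that Chern numbers of degree $p$ of a lattice Hamiltonian are defined under a pseudogap of order greater than $p$. This is the exponent that Theorem 0.2 gives for $\mathbb Z^n$. Theorem 0.1 lowers it by one.

We now describe the proof. Let $B$ be the boundary signature operator, and let $\varepsilon$ be $+1$ below the middle degree and $-1$ above it. Involutions of this kind appear in [L2], [LP] and [Wa2], where the gap is used to split off their domain. Ours is a bundle endomorphism, and the small spectrum of $sB\pm\varepsilon$ is controlled by $N_F$ alone. We extend the higher Atiyah–Patodi–Singer index to noninvertible boundary operators by integrating a closed $1$-form, of the type used in [CWXY]. Then $\sigma_M(\tau)$ is the limit, as $s\to\infty$, of the mean of its values at $sB\pm\varepsilon$.

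A homotopy equivalence gives a perturbation of $B$ with vanishing index. This idea is due to Hilsum and Skandalis [HS], and was developed in [PS] and [Wa4]. We construct a bounded version which anticommutes with $\varepsilon$. The failure of homotopy invariance at scale $s$ is then a difference of two terms of size $O(s^wN_F(C/s))$. This proves Theorem 0.2.

For $\Gamma=\mathbb Z^n$ and $p-1<\alpha\le p$, this estimate no longer suffices. After a Fourier transform we write the two terms as signed counts of half-branches of real-analytic curves. The hypothesis $\alpha>p-1$ determines the order of a Jacobian along each branch exactly, and the parity of this order makes the two halves cancel.

The paper is organized as follows. Sections 1 and 2 are preparatory, and Section 3 contains the definition of $\eta_\tau$. Section 4 expresses the failure of homotopy invariance in terms of the boundary. Sections 5 and 6 establish the cancellation for abelian groups. Section 7 completes the proofs and gives examples.

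**Table of Contents**

0. Introduction
1. Signature operators and their perturbations
2. Polynomial cocycles
3. The higher eta invariant
4. The perturbation associated to a homotopy equivalence
5. A cancellation result for analytic Hermitian matrices
6. Free abelian groups
7. Proofs of Theorems 0.1–0.2 and Corollaries 0.3–0.4

## 1. Signature operators and their perturbations

In this section we fix conventions, state the index-theoretic results that we use and prove the basic spectral estimate. Until Section 7 we assume that $\dim M=2m$, so that $p$ is even.

We follow [LLP, Section 1], writing $d$ and $\star$ for the differential and the duality involution denoted there by $D$ and $\tau$. They differ from the usual operators by powers of $i$. The signature operator is $\mathcal D=d+d^*$, where $d^*=-\star d\,\star$, and it is graded by $\star$. On $F'$ we put $B=-i(d\star+\star d)$, so that $B^2=\Delta$.

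On the collar, $\mathcal D=J(\partial_x+\widehat B)$. Here $J$ is a skew-adjoint unitary which anticommutes with $\star$. It exchanges $\beta$ and $dx\wedge\beta$ up to a power of $i$ that depends only on the degree. The map $\Phi(\beta)=dx\wedge\beta+\star(dx\wedge\beta)$ identifies $B$ with the restriction of $\widehat B$ to the $+1$-eigenspace of $\star$.

A relatively compact fundamental domain gives $\Omega^*_{(2)}(F')=\ell^2(\Gamma)\otimes\mathcal H_0$. We write bounded $\Gamma$-invariant operators as $a=\sum_g g\otimes a(g)$. Let $\mathcal P$ be the real vector space of the self-adjoint ones for which the sum is finite, that is, those of finite propagation. They also act on the associated Hilbert $C^*_r(\Gamma)$-module. Since the regular representation is faithful, invertibility on this module is equivalent to invertibility on $L^2$.

Fix a smooth $\chi:\mathbb R\to[0,1]$ with $\chi(x)=0$ for $x\le-1/4$ and $\chi(-x)=1-\chi(x)$. Put $u=e^{2\pi i\chi}$, and let $\mathcal K$ denote the compact operators on $\mathcal H_0$. We use the following known results.

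**(I)** There is a smoothing $K\in\mathcal P$ with $B+K$ invertible. This follows from the existence of spectral sections [LP] and approximation in norm. For any $K\in\mathcal P$ with $B+K$ invertible, attach a cylinder to $M$ and replace $B$ by $B+K$ far out on it. The resulting operator has an index $\operatorname{Ind}(M,K)\in K_0(C^*_r(\Gamma))$ [Wa2], [Wa3].

**(II)** Suppose that $H_j=s(B+K_j)$, for $j=0,1$ and some $s>0$, has no spectrum in $[-\frac12,\frac12]$. Then $\operatorname{Ind}(M,K_1)-\operatorname{Ind}(M,K_0)$ is the noncommutative spectral flow. Up to a universal sign, it corresponds under Bott periodicity to the loop $v\mapsto u((1-v)H_0+vH_1)$ in $1+C^*_r(\Gamma)\otimes\mathcal K$ [LP], [Wa1], [Wa2].

**(III)** Let $\mathcal B^\infty$ be a projective limit of dense, holomorphically closed Banach $*$-subalgebras of $C^*_r(\Gamma)$ containing $\mathbb C\Gamma$. Suppose that the cyclic cocycle $Z_\tau$ extends continuously to $\mathcal B^\infty$. If $K$ in (I) is smoothing or is a smooth bundle endomorphism, then [Wa3, Theorem 9.4]

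$$\langle\operatorname{ch}\operatorname{Ind}(M,K),Z_\tau\rangle=\int_ML(TM)\wedge\omega_\tau-\langle\widetilde\eta(B,K),Z_\tau\rangle.\tag{1.1}$$

Here $\widetilde\eta(B,K)$ is Lott's eta form, with the perturbation $K$ switched on at large time. The normalizations are those of [LLP]. One has $\widetilde\eta(-B,-K)=-\widetilde\eta(B,K)$.

Let $\varepsilon\in\mathcal P$ be $+1$ on forms of degree $<m$ and $-1$ on forms of degree $\ge m$. For a self-adjoint $\Gamma$-invariant operator $H$, put

$$n(H)=\operatorname{Tr}_\Gamma1_{[-1/2,1/2]}(H).$$

**Lemma 1.1.** *Suppose that $K\in\mathcal P$, $\|K\|\le b$ and $\varepsilon K+K\varepsilon=\pm2$. Then for all real $s\neq0$,*

$$n(sB+K)\le2N_F(C/|s|),\qquad C=4(b+1)^2.$$

*Proof.* Write $B=B_0+B_1$, where $B_0$ commutes and $B_1$ anticommutes with $\varepsilon$. The operator $\star d$ takes degree $j$ to degree $2m-2-j$, and $d\star$ takes it to degree $2m-j$. Hence $B_0^2$ is $d^*d$ in degree $m-1$, is $dd^*$ in degree $m$, and vanishes otherwise. In particular $\|B_0\psi\|\le\|B\psi\|$, and the projection $\Pi=1_{(0,C]}(|sB_0|)$ has trace $2N_F(C/|s|)$.

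Suppose that a unit vector $\psi$ in the range of $1_{[-1/2,1/2]}(sB+K)$ satisfies $\Pi\psi=0$. Then $\|sB_0\psi\|\le b+1$, and so

$$|\langle\varepsilon\psi,sB_0\psi\rangle|\le\langle\psi,|sB_0|\psi\rangle\le C^{-1}\|sB_0\psi\|^2\le\tfrac14.$$

It follows that $\frac12\ge|\operatorname{Re}\langle\varepsilon\psi,(sB+K)\psi\rangle|\ge1-\frac14$, which is absurd. Thus $\Pi$ is injective on that range, and the lemma follows by comparing $\Gamma$-dimensions. $\square$

## 2. Polynomial cocycles

In this section we define weights and associate a closed $1$-form to a polynomial cocycle.

Let $I\subset\mathbb C\Gamma$ be the augmentation ideal. A function $q:\Gamma\to\mathbb C$ is a *polynomial of degree at most $l$* if its linear extension vanishes on $I^{l+1}$. It is then a matrix coefficient of the finite-dimensional representation $\rho=\rho_l$ on $\mathbb C\Gamma/I^{l+1}$. Degrees are preserved by inversion and complex conjugation, and are subadditive under products. Since $I^aI^b\subset I^{a+b}$, there is a finite expansion

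$$q(gg')=\sum q'(g)q''(g'),\qquad\deg q'+\deg q''\le\deg q.\tag{2.1}$$

An invariant alternating cocycle $c:\Gamma^{p+1}\to\mathbb C$ has *weight at most $w$* if it is a finite sum of products $q_0(g_0)\cdots q_p(g_p)$ with $\sum\deg q_i\le w$. For example, a product of $p$ classes of degree one has a representative of weight at most $p$.

**Lemma 2.1.** *Let $\Gamma$ be torsion-free nilpotent of class $r$, with Mal'cev Lie algebra $\mathfrak g$. Take a basis of $\mathfrak g$ adapted to the lower central series, with depths $1=r_1\le\dots\le r_n=r$. Then every class in $H^p(\Gamma;\mathbb C)$ has a representative of weight at most $r_{n-p+1}+\dots+r_n\le rp$.*

*Proof.* Give the $j$-th exponential coordinate the degree $r_j$. By the Campbell–Hausdorff formula, $(xy)_j-x_j-y_j$ is a sum of monomials of degree at most $r_j$, each involving both $x$ and $y$. Hence a translation difference lowers the weighted degree. So a polynomial of weighted degree $l$ in the coordinates has degree at most $l$ on $\Gamma$. Also, the $j$-th left-invariant $1$-form has weighted degree at most $r_j$.

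Construct a simplex with vertices $g_0,\dots,g_p$ by iterated coning along the curves $v\mapsto g\exp(v\log(g^{-1}x))$. Its $j$-th coordinate has weighted degree at most $r_j$ in the vertices. By Nomizu's theorem [No], every class is represented by a closed left-invariant $p$-form. Integrating this form over the simplices and antisymmetrizing gives the required cocycle. $\square$

Until Section 7, we assume that $\tau$ is represented on $\Gamma$ itself by a cocycle $c$ of weight at most $w$. By (2.1),

$$c(1,g_1,g_1g_2,\dots,g_1\cdots g_p)=\sum q_1(g_1)\cdots q_p(g_p),\qquad\textstyle\sum_i\deg q_i\le w.\tag{2.2}$$

Put $q\cdot a=\sum q(g)\,g\otimes a(g)$. Let $\mathcal A$ consist of the invariant operators $a$ for which every $q\cdot a$ is bounded. The map $a\mapsto a^\rho=\sum g\otimes a(g)\otimes\rho(g)$ is multiplicative. Thus $\mathcal A$ is a Fréchet $*$-algebra, and (2.1) gives the Leibniz rule

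$$q\cdot(ab)=\sum(q'\cdot a)(q''\cdot b).$$

Write $a^\rho=a\otimes1+a_+$. The operator $a_+$ raises the filtration by powers of $I$, so

$$\|(a^k)^\rho\|\le\sum_{j\le \min(l,k)}\binom kj\|a\|^{k-j}\|a_+\|^j.\tag{2.3}$$

The norms $\max(\|a^\rho\|,\|(a^*)^\rho\|)$ therefore give the same spectral radius as the operator norm. The Neumann series for $(a^*a)^{-1}$ then shows that $\mathcal A$ is inverse-closed. In the same way, the completion $\mathcal B^\infty$ of $\mathbb C\Gamma$ in these norms is an algebra as in (III). For torsion-free nilpotent groups it is the usual algebra of rapidly decreasing functions.

Let $\mathcal J$ consist of those $a\in\mathcal A\cap(C^*_r(\Gamma)\otimes\mathcal K)$ for which every $q\cdot a$ has finite $\Gamma$-trace norm $\|q\cdot a\|_1$. This Fréchet algebra contains the finite matrices over $\mathcal B^\infty$. Its unitization is inverse-closed, by the Leibniz rule and the identity $(1+a)^{-1}=1-a(1+a)^{-1}$. Using (2.2), define on $\mathcal J$

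$$\varphi(a_0,\dots,a_p)=\sum\operatorname{Tr}_\Gamma\big(a_0\,(q_1\cdot a_1)\cdots(q_p\cdot a_p)\big).\tag{2.4}$$

This extends the cyclic cocycle $Z_\tau$ of [CM], up to its normalizing constant.

The cyclic cocycle identities persist on $\mathcal J$. To see this, associate to a polynomial $Q=\sum q_0\otimes\dots\otimes q_k$ on $\Gamma^{k+1}$ the functional $\sum\operatorname{Tr}_\Gamma\prod_i(q_i\cdot a_i)$. By the Leibniz rule and the trace property, each identity asserts the vanishing of such a functional, with $Q=0$ on $\{g_0\cdots g_k=1\}$. After a change of variables, $Q$ is a sum of terms $q(g_0\cdots g_k)q_1(g_1)\cdots q_k(g_k)$ with $q(1)=0$. The functional vanishes because $\operatorname{Tr}_\Gamma(q\cdot a)=q(1)\operatorname{Tr}_\Gamma a$.

On the group of invertible elements $U\in1+\mathcal J$, define a $1$-form by

$$\theta=C_p\,\varphi(U^{-1}\delta U,\,U^{-1}-1,\,U-1,\dots,U^{-1}-1,\,U-1).$$

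**Lemma 2.2.** *The form $\theta$ is closed and changes sign under $U\mapsto U^{-1}$. For a suitable constant $C_p\neq0$, its integral over a smooth loop is $\langle\operatorname{ch}x,Z_\tau\rangle$, where $x\in K_0(C^*_r(\Gamma))$ corresponds to the loop as in (II).*

*Proof.* Write $\varphi=\int a_0\,\mathbf da_1\cdots\mathbf da_p$, with $\int$ a closed graded trace on the universal differential algebra. Then $\theta$ is a constant multiple of

$$\int U^{-1}\delta U\,(U^{-1}\mathbf dU)^p.$$

The sign change follows from the trace property, as $p$ is even. This expression is also proportional to the component of bidegree $(p,1)$ of $\int\mu^{p+1}$, where $\mu=U^{-1}(\mathbf d+\delta)U$. Since $(\mathbf d+\delta)\mu^{p+1}=-\mu^{p+2}$ is a graded commutator, $\theta$ is closed.

Let $P$ be a projection over $\mathcal B^\infty$. On the Bott loop $U=1+(e^{2\pi iv}-1)P$, the displayed form has integral $2\pi i(-1)^{p/2}\binom p{p/2}\varphi(P,\dots,P)$. This fixes $C_p$. Every loop is homotopic in $1+C^*_r(\Gamma)\otimes\mathcal K$ to a product of Bott loops and their inverses. By density and inverse-closedness, the homotopy can be taken piecewise smooth in $1+\mathcal J$. $\square$

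## 3. The higher eta invariant

In this section we define $\eta_\tau$ and compare it with the invariant of [LLP]. We write $H=sB+K$, with $s>0$ and $K\in\mathcal P$. In all estimates, $K$ ranges over a bounded subset of a fixed finite-dimensional subspace of $\mathcal P$. The symbol $\partial$ denotes either $s\partial_s$ or the derivative in a fixed direction of that subspace.

**Lemma 3.1.** *Let $f\in C_c^\infty(-\frac12,\frac12)$. Then $f(H)$ is a smooth $\mathcal J$-valued function of $(s,K)$. For $s\ge1$,*

$$\|q\cdot f(H)\|\le Cs^{\deg q},\qquad\|\partial f(H)\|_1\le C\,n(H).$$

*Proof.* By finite propagation speed and the Dyson series, $(e^{ix(B+K)})^\rho$ is uniformly bounded for $|x|\le1$. Applying (2.3) to these unitaries gives

$$\|q\cdot e^{ix(B+K)}\|\le C(1+|x|)^{\deg q}\qquad(x\in\mathbb R).$$

By Duhamel's formula, all derivatives in $K$ also grow polynomially in $x$. The formula $f(H)=\int\widehat f(x)e^{ixs(B+K/s)}dx$ now gives the first estimate. After the substitution $x\mapsto x/s$, it also gives smoothness with values in $\mathcal A$.

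The derivative $D_{K'}f(H)$ in a direction $K'$ has norm at most $\|K'\|\int|x\widehat f(x)|\,dx$. Moreover $s\partial_sf(H)=Hf'(H)-D_Kf(H)$. Hence $\|\partial f(H)\|\le C$.

Call the $\Gamma$-trace of the support projection of an operator its *rank*. Choose $f_1\in C_c^\infty(-\frac12,\frac12)$ with $ff_1=f$. The rank of $f_1(H)$ is at most $n(H)$. This is locally bounded, since $n(H)\le\operatorname{Tr}_\Gamma1_{[-b,b]}(sB)<\infty$ for $b=\|K\|+1$.

Apply $q$ and $j$ derivatives to $f(H)=f(H)f_1(H)^k$, with $k>\deg q+j$. In each term of the Leibniz expansion, some factor $f_1(H)$ is untouched. So the result has rank at most $C\,n(H)$. The trace norm is bounded by the rank times the operator norm. This gives the second estimate and, applied to difference quotients, smoothness in the trace norms. Finally, $f(H)\in C^*_r(\Gamma)\otimes\mathcal K$ by ellipticity. $\square$

Let $\Theta$ be the pullback of $\theta$ by $H\mapsto u(H)$. It is defined in the same way for $s<0$. Since $u(-H)=u(H)^{-1}$, it changes sign under $H\mapsto-H$. By (2.4) and Lemma 3.1,

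$$|\Theta_H(\partial)|\le C\,|s|^w\,n(H)\qquad(|s|\ge1).\tag{3.1}$$

The set $\{sB+K:s>0,\ K\in\mathcal P\}$ is convex, and $\Theta$ is closed. By (I), (II) and Lemma 2.2, there is a unique primitive $\xi_M$ of $\Theta$ such that

$$\xi_M(s(B+K))=\langle\operatorname{ch}\operatorname{Ind}(M,K),Z_\tau\rangle\quad\text{whenever }n(s(B+K))=0.\tag{3.2}$$

In applying (II), we may first increase the two values of $s$ to a common one, because $u$ stays equal to $1$ in the process.

**Definition 3.2.** Choose a smoothing $K$ as in (I), and $s_0>0$ with $n(s_0(B+K))=0$. When the limit exists, put

$$\eta_\tau(F)=\langle\widetilde\eta(B,K),Z_\tau\rangle-\lim_{s\to\infty}\frac12\sum_\pm\int_{s_0(B+K)}^{sB\pm\varepsilon}\Theta.$$

This expression involves only the boundary. By (1.1) and (3.2), the number (0.1) is

$$\sigma_M(\tau)=\lim_{s\to\infty}\tfrac12\big(\xi_M(sB+\varepsilon)+\xi_M(sB-\varepsilon)\big).\tag{3.3}$$

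In particular, $\eta_\tau(F)$ does not depend on $K$ or $s_0$. Reversing the orientation replaces $B$ by $-B$, and we may then use $-K$. Hence

$$\eta_\tau(-F)=-\eta_\tau(F),\qquad\sigma_{-M}(\tau)=-\sigma_M(\tau).\tag{3.4}$$

**Proposition 3.3.** *Under the gap assumption, $\eta_\tau(F)=\langle\widetilde\eta_F,Z_\tau\rangle$, where $\widetilde\eta_F$ is the eta form of [LLP, Section 2] over $\mathcal B^\infty$.*

*Proof.* By Lemma 1.1, $n(sB\pm\varepsilon)=0$ for large $s$. By (1.1), (3.2) and (3.3), $\eta_\tau(F)$ is therefore the mean of the two numbers $\langle\widetilde\eta(B,\pm t_1\varepsilon),Z_\tau\rangle$, for small $t_1>0$.

The form $\widetilde\eta_F$ is defined by adjoining a finitely generated complex $\widehat W^*$ with $\widehat W^{m-1}=\widehat W^m=0$. One has signature operators $\mathcal D_C(v)$, $0\le v\le1$, with $\mathcal D_C(0)=B\oplus\mathcal D_{\widehat W}$ and $\mathcal D_C(1)$ invertible. One uses $\mathcal D_C(0)$ at small time and $\mathcal D_C(1)$ at large time.

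Extend $\varepsilon$ to $\widehat W^*$ by the same rule. The middle differential of the enlarged complex is that of $F$. So the $\varepsilon$-even part of $\mathcal D_C(v)$ is $B_0$, and $\|B_0\psi\|\le\|\mathcal D_C(v)\psi\|$. The proof of Lemma 1.1 shows that $\mathcal D_C(v)+t\varepsilon$ is invertible for all $v$ and $0<|t|\le t_1$.

Move $(v,t)$ from $(1,0)$ to $(1,\pm t_1)$ and then to $(0,\pm t_1)$. This deforms the large-time operator through invertible operators and leaves the small-time operator fixed. The transgression formula [L2, (49)] gives, modulo exact forms,

$$\widetilde\eta_F=\widetilde\eta(B,\pm t_1\varepsilon)+\widetilde\eta(\mathcal D_{\widehat W},\pm t_1\varepsilon).$$

Conjugation by $\varepsilon$ preserves the connection on $\widehat W^*$ and changes the sign of $\mathcal D_{\widehat W}$. Hence the last term is odd in $\pm$. Taking the mean proves the proposition. $\square$

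## 4. The perturbation associated to a homotopy equivalence

Let $h:(M_2,\partial M_2)\to(M_1,\partial M_1)$ be an oriented-homotopy equivalence over $B\Gamma$. The metrics, cutoff functions and fundamental domains on the two manifolds are arbitrary. Put $X=M_1\sqcup(-M_2)$. In this section, $B$ and $\varepsilon$ refer to $\partial X$.

**Proposition 4.1.** *There is an $R\in\mathcal P$ with $R\varepsilon=-\varepsilon R$ such that, for all small real $t\ne0$,*

$$|B+tR|\ge2|t|\qquad\text{and}\qquad\operatorname{Ind}(X,tR)=0.$$

*Proof.* Make $h$ a product near the boundary and attach cylinders. Let $\mathcal H_j$ be the space of $L^2$-forms on the resulting cover of $M_j$, with duality operator $\star_j$.

We use the construction of [HS, Section 3], in the form recorded in [LLP, Section 6]. It gives a bounded invariant cochain map $T:\mathcal H_1\to\mathcal H_2$ of degree zero and finite propagation. With $T'=\star_1T^*\star_2$, which is also a cochain map, one has

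$$1-T'T=dY_1+Y_1d,\qquad1-TT'=dY_2+Y_2d.$$

Here the $Y_j$ are bounded and preserve the domain of $d$. On the cylinder, $T$ acts on both components of $\beta_0+dx\wedge\beta_1$ by one boundary operator, independent of $x$.

On $\mathcal H_1\oplus\mathcal H_2$ we have $\star=\star_1\oplus(-\star_2)$. Let $\gamma=(-1)^{\deg}$ and put

$$E=\begin{pmatrix}1\\T\end{pmatrix}\begin{pmatrix}1&-T'\end{pmatrix},\qquad V=i\gamma E,\qquad W=-\frac i2\gamma\begin{pmatrix}1&0\\0&-1\end{pmatrix},$$

$$Y=\begin{pmatrix}1\\T\end{pmatrix}Y_1\begin{pmatrix}1&-T'\end{pmatrix},\qquad Z=\begin{pmatrix}0&0\\0&Y_2\end{pmatrix}.$$

Both $V$ and $W$ anticommute with $d$. Matrix multiplication gives

$$V^*=-\star V\star,\qquad V^2=-(dY+Yd),\qquad VW+WV=1-(dZ+Zd).$$

In particular, $P=V+V^*$ anticommutes with $\star$.

We claim that $|\mathcal D+tP|\ge c_0|t|$ for small $t\neq0$ and some $c_0>0$. Put $d_t=d+tV$ and $W_t=t^{-1}W+Z$. Then

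$$d_tW_t+W_td_t=1+t(VZ+ZV).$$

For $\psi$ in the domain of $\mathcal D$, put $b=\|d_t\psi\|+\|d_t^*\psi\|$. Pairing the last identity with $\psi$ gives $|t|\|\psi\|\le Cb$. Consequently $\|d\psi\|+\|d^*\psi\|\le Cb$. Since $d_t^2=t^2V^2$,

$$|\langle d_t\psi,d_t^*\psi\rangle|=t^2|\langle(dY+Yd)\psi,\psi\rangle|\le Ct^2\|\psi\|\,b\le C|t|\,b^2.$$

Thus $\|(d_t+d_t^*)\psi\|^2\ge(\frac12-C|t|)b^2$, which proves the claim.

Far out on the cylinder, $E$ is independent of $x$ and commutes with $J$. Hence $P$ anticommutes with $J$ there, and

$$\mathcal D+tP=J(\partial_x+\widehat B-tJP).$$

The operator $JP$ is self-adjoint and commutes with $\star$. So the boundary operator of $\mathcal D+tP$ is $B+tR$, with $R=-\Phi^{-1}JP\Phi\in\mathcal P$.

The operator $P$ preserves the degree and the splitting into tangential and normal forms, while $J$ exchanges the two summands. Therefore $R$ takes degree $j$ to degree $2m-1-j$, and anticommutes with $\varepsilon$.

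Testing the claim on slowly varying sections supported far out on the cylinder gives $|B+tR|\ge c_0|t|$. The operator defining $\operatorname{Ind}(X,tR)$ differs from the invertible operator $\mathcal D+tP$ by a bounded operator supported over a compact set. This difference is relatively $C^*_r(\Gamma)$-compact, so the index vanishes. Finally, replace $R$ by $2R/c_0$. $\square$

For real $t\neq0$, put

$$\Lambda(t)=\int_0^1\Theta_{t^{-1}B+\varepsilon+vR}(\partial_v)\,dv.$$

**Corollary 4.2.** *If $\eta_\tau(\partial M_1)$ and $\eta_\tau(\partial M_2)$ exist, then*

$$\sigma_{M_1}(\tau)-\sigma_{M_2}(\tau)=\tfrac12\lim_{t\to0^+}\big(\Lambda(-t)-\Lambda(t)\big).$$

*Proof.* For large $s$ and $0\le v\le1$, we have $|sB\pm(R+v\varepsilon)|\ge1$. So $u=1$ along these two segments. By (3.2) and Proposition 4.1,

$$\xi_X(sB\pm(R+\varepsilon))=\xi_X(sB\pm R)=0.$$

It follows that $\xi_X(sB+\varepsilon)=-\Lambda(1/s)$. Since $\Theta$ is odd, we also get $\xi_X(sB-\varepsilon)=\Lambda(-1/s)$. Now use (3.3), (3.4) and additivity under disjoint unions. $\square$

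## 5. A cancellation result for analytic Hermitian matrices

This section is finite-dimensional. We use two facts about globally subanalytic sets [DM]. First, in a subanalytic family, the number of isolated points of a fiber is uniformly bounded. Second, a bounded subanalytic function of one variable has a convergent Puiseux expansion at $0^+$.

The first fact and the area formula give the following.

**Lemma 5.1.** *Consider a globally subanalytic family of $C^1$ maps from open subsets of $\mathbb R^k$ into a fixed bounded subset of a Euclidean space. Then the pullbacks of $k$-forms with uniformly bounded coefficients are uniformly bounded in $L^1$.*

*Proof.* It suffices to treat a coordinate form $dy_1\cdots dy_k$. Let $\psi$ denote the corresponding map to $\mathbb R^k$. Then $\int|\det d\psi|$ is the integral, over a bounded set of values $y$, of the number of nondegenerate solutions of $\psi(x)=y$. $\square$

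Let $U\subset\mathbb R^p$ be an open cube. Let $A(x,t)$ be a Hermitian $\ell\times\ell$ matrix which is real-analytic near $\overline U\times[-t_0,t_0]$. For $t\ne0$ put

$$G(x,t)=t\,(A(x,t)-it)^{-1},\qquad S_t(x)=(x,G(x,t)).$$

Then $\|G\|\le1$, and $S_t$ is a globally subanalytic family.

**Proposition 5.2.** *Let $p$ be even. Let $\lambda$ be a continuous compactly supported $p$-form on $U\times M_\ell(\mathbb C)$, and let $\mu(t)$ be the volume of $S_t^{-1}(\operatorname{supp}\lambda)$. If $\int_{-t_0}^{t_0}\mu(t)|t|^{-p}dt<\infty$, then*

$$\lim_{t\to0^+}\Big(\int_US_t^*\lambda-\int_US_{-t}^*\lambda\Big)=0.$$

*Proof.* We may assume that $\lambda=a\,dy_1\cdots dy_p$, where the $y_i$ are real linear coordinates on $\mathbb R^p\times M_\ell(\mathbb C)$. Put $\psi_t=(y_1,\dots,y_p)\circ S_t$ and $j(x,t)=\det\partial_x\psi_t$. Let $Z_t(y)$ be the set of $x\in U$ with $\psi_t(x)=y$ and $j(x,t)\ne0$. By the area formula,

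$$\int_US_t^*\lambda=\int_{\mathbb R^p}n_t(y)\,dy,\qquad n_t(y)=\sum_{x\in Z_t(y)}a(S_t(x))\operatorname{sign}j(x,t).$$

The functions $n_t$ are uniformly bounded and have support in a fixed bounded set. So it suffices to prove that $n_t(y)-n_{-t}(y)\to0$ for almost every $y$.

The area formula also shows that the integral over $y$ of the sum in (5.1) below is at most $\mu(t)$. Hence for almost every $y$,

$$\int_{-t_0}^{t_0}|t|^{-p}\sum_{x\in Z_t(y),\ S_t(x)\in\operatorname{supp}a}\frac1{|j(x,t)|}\,dt<\infty.\tag{5.1}$$

Fix such a $y$.

*Pairing the half-branches.* For small $|t|$, the sets $Z_t(y)$ trace out finitely many disjoint graphs over $t>0$ or over $t<0$. We call them half-branches. Those which tend to $\partial U$ do not contribute, and we discard them. Each remaining one has a parametrization

$$x=x(z),\qquad t=t(z)=\pm z^e,\qquad z>0\text{ small},$$

where $x(z)$ is a convergent real power series. Take $e$ minimal. Then

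$$x(\zeta z)\not\equiv x(z)\qquad\text{if }\zeta^e=1,\ \zeta\ne1.\tag{5.2}$$

Along this curve the matrices $G_\pm=t(A\pm it)^{-1}$ are meromorphic in $z$. They are bounded for real $z$, so they are holomorphic at $0$. For real $z$ they are $G^*$ and $G$. We may therefore write $\psi=\mathcal L(x,G_-,G_+)$, with $\mathcal L$ complex linear. The equation $\psi=y$ then holds for all small complex $z$. Similarly,

$$j=j_0z^{-\kappa}(1+O(z)),\qquad j_0\in\mathbb R\setminus\{0\},\quad\kappa\in\mathbb Z.$$

Thus $z<0$ parametrizes a second half-branch. It differs from the first, by the sign of $t$ if $e$ is odd, and by (5.2) if $e$ is even. In this way the half-branches fall into pairs.

On both members of a pair, $S$ has the same limit $S^0$. Each member contributes $a(S^0)\operatorname{sign}(tj)$ to $\lim_{t\to0^+}(n_t(y)-n_{-t}(y))$. So it remains to show that $e-\kappa$ is odd whenever $a(S^0)\ne0$.

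*The lower bound for $\kappa$.* If $a(S^0)\neq0$, then (5.1) says that $|t|^{\kappa/e-p}$ is integrable at $0$. Hence

$$\kappa>(p-1)e.\tag{5.3}$$

*The upper bound for $\kappa$.* Near $(x(0),x(0),0)$, write

$$A(x,t)-A(x',t)=\sum_i(x_i-x_i')A_i(x,x',t),$$

with $A_i$ holomorphic and $A_i(x,x,t)=\partial_iA(x,t)$. The resolvent identity reads

$$t\big(G_\pm(x,t)-G_\pm(x',t)\big)=-\sum_i(x_i-x_i')\,G_\pm(x,t)A_i(x,x',t)G_\pm(x',t).$$

Let $\Psi(z,z')$ be the $p\times p$ matrix whose $i$-th column is

$$\mathcal L\big(t(z)\mathbf e_i,\ -G_-(z)A_iG_-(z'),\ -G_+(z)A_iG_+(z')\big),$$

where $\mathbf e_i$ is the $i$-th basis vector and $A_i=A_i(x(z),x(z'),t(z))$. The matrix $\Psi$ is holomorphic near $(0,0)$, and $\Psi(z,z)=t\,\partial_x\psi_t$.

If $\zeta^e=1$ then $t(\zeta z)=t(z)$, and the resolvent identity gives

$$\Psi(z,\zeta z)\big(x(z)-x(\zeta z)\big)=t(z)(y-y)=0.$$

By (5.2), $\det\Psi$ vanishes on the $e-1$ lines $z'=\zeta z$ with $\zeta\ne1$. It is therefore divisible by the product of their equations. Restricting to the diagonal, we obtain $t^pj=O(z^{e-1})$, that is,

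$$\kappa\le(p-1)e+1.\tag{5.4}$$

By (5.3) and (5.4), $\kappa=(p-1)e+1$. As $p$ is even, $e-\kappa=(2-p)e-1$ is odd. $\square$

**Remark.** The proof of (5.4) is in the spirit of Butler's theorem that eigenprojections have a pole at a branch point of the eigenvalues [Ka, Section II.1].

## 6. Free abelian groups

In this section $\Gamma=\mathbb Z^n$, and $c$ is the alternating multilinear cocycle representing $\tau$.

**Proposition 6.1.** *(a) The limits $\lim_{s\to\infty}\xi_M(sB\pm\varepsilon)$ exist for every $M$.*

*(b) In the situation of Section 4, if $\int_0^1N_{\partial X}(t)\,t^{-p}dt<\infty$, then $\Lambda(t)-\Lambda(-t)\to0$ as $t\to0^+$.*

*Proof.* All constructions are linear in $c$. So we may assume that (2.2) is the determinant of the first $p$ coordinates of $g_1,\dots,g_p$.

The Fourier transform turns invariant operators into families of operators on $\mathcal H_0$, parametrized by $k=(x,k'')\in T^p\times T^{n-p}$. Multiplication by a coordinate function of $\mathbb Z^n$ becomes differentiation in $k$. Hence, writing $u$ for $u(H)$,

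$$\Theta=\mathrm{const.}\int_{T^{n-p}}dk''\int_{T^p}\operatorname{tr}\big(u^{-1}\delta u\,(u^{-1}d_xu)^p\big).\tag{6.1}$$

We take $H=t^{-1}B+\varepsilon+vR$, with $t$ of either sign, and with $R=0$ in part (a).

We first reduce to finite matrices. Let $b:F'\to\mathbb R^n$ be a smooth equivariant map. Multiplication by $e^{\pm ik\cdot b}$ conjugates $B(k)$ to the signature operator of the compact manifold $F$ plus a bundle endomorphism which is linear in $k$. So $B(k)$ has a compact resolvent which is real-analytic in $k$. The family $R(k)$ is a trigonometric polynomial.

Fix $k_0$, and choose $r_0>0$ with $\pm r_0$ outside the spectrum of $B(k_0)$. Consider $k$ near $k_0$, small $|t|$, and $v$ near $[0,1]$. The spectral projection $\Pi$ of

$$tH(k)=B(k)+t(\varepsilon+vR(k))$$

for the interval $(-r_0,r_0)$ is then real-analytic, of some finite rank $\ell$. Let $\iota_0$ be an isometry of $\mathbb C^\ell$ onto its range at $k=k_0$, $t=0$. Put

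$$\iota=\Pi\iota_0(\iota_0^*\Pi\iota_0)^{-1/2},\qquad A=\iota^*(tH)\iota.$$

Both are real-analytic in $(k,t,v)$, and they are independent of $v$ at $t=0$. For small $t\neq0$,

$$u(H)=1+\iota\,\big(u(A/t)-1\big)\,\iota^*.$$

Define $G$ as in Section 5. Then $1+2iG$ is the Cayley transform of $A/t$. The matrix $u(A/t)-1$ is a smooth function of this unitary matrix, as one sees from a Fourier series. It vanishes unless $\|G\|\ge4/\sqrt{17}$. We can therefore write

$$u(H)=1+\iota\,\mathfrak f(G)\,\iota^*,\tag{6.2}$$

where $\mathfrak f:M_\ell(\mathbb C)\to M_\ell(\mathbb C)$ is smooth, with compact support in $\{\|G\|>2/\sqrt5\}$. If $\|G(k,t,v)\|\ge2/\sqrt5$, then $H(k)$ has an eigenvalue in $[-\frac12,\frac12]$.

Using a finite partition of unity on $T^n$, we may multiply the integrand of (6.1) by a smooth function supported in a small cube around $k_0$.

(a) Fix $k''$. By (6.2), the integrand of (6.1) is a $(p+1)$-form in $(x,t)$ which is pulled back by $(x,t)\mapsto(x,t,G)$ from a form with bounded coefficients. By Lemma 5.1 it is integrable up to $t=0$ from both sides, uniformly in $k''$. Thus $\Theta$ is absolutely integrable along $t\mapsto t^{-1}B+\varepsilon$ as $t\to0^\pm$. Since $\Theta$ is odd, this proves (a).

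(b) We have $\partial_vG=-G\,(t^{-1}\partial_vA)\,G$, and $t^{-1}\partial_vA$ is analytic through $t=0$. Substitute this in (6.2). For fixed $(k'',v)$, the integrand of $\Theta(\partial_v)$ becomes $S_t^*\lambda_t$. Here $\lambda_t$ is a smooth $p$-form in $(x,G)$ which depends smoothly on $(t,k'',v)$, also at $t=0$. Its support lies in a fixed compact subset of $U\times\{\|G\|>2/\sqrt5\}$.

By Lemma 5.1, the integrals $\int S_t^*\lambda_t$ are bounded uniformly in $(t,k'',v)$, and replacing $\lambda_t$ by $\lambda_0$ changes them by $O(t)$. Let $\mu(t;k'',v)$ be the volume in Proposition 5.2 for the form $\lambda_0$. Since $R$ anticommutes with $\varepsilon$, Lemma 1.1 gives

$$\int\mu(t;k'',v)\,dk''\le C\,n(H)\le C\,N_{\partial X}(C|t|).$$

By Fubini's theorem, the hypothesis of Proposition 5.2 holds for almost every $(k'',v)$. That proposition and dominated convergence in $(k'',v)$ prove (b). $\square$

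## 7. Proofs of Theorems 0.1–0.2 and Corollaries 0.3–0.4

We first remove the two standing restrictions.

Suppose that the cocycle is given on a subgroup $\Gamma_0$ of finite index. We define each term of (0.1) to be $[\Gamma:\Gamma_0]^{-1}$ times the corresponding term for $M'/\Gamma_0$. This does not change $\alpha$, and homotopy equivalences lift. The index classes of $M$ restrict to those of $M'/\Gamma_0$. So Proposition 3.3 remains valid, with $\tau$ represented by the normalized transfer of the cocycle.

If $\dim M=2m+1$, we pass to $M\times S^1$ and $\Gamma\times\mathbb Z$, as in [LLP, Section 12]. We use the antisymmetrized product of the cocycle with the generator of $H^1(\mathbb Z)$. It has degree $p+1$ and weight at most $w+1$. Each term of (0.1) is defined to be the corresponding term for $M\times S^1$, with the constant normalized so that $\omega_\tau$ has the stated cohomology class.

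The hypotheses carry over, because

$$\alpha(F\times S^1)\ge\alpha(F)+1.$$

Indeed, let $y$ be the coordinate on $\mathbb R$. A coclosed $L^2$-form $\beta_0+dy\wedge\beta_1$ of degree $m$ on $F'\times\mathbb R$ is determined by $\beta_0$, since $\beta_0=0$ forces $\partial_y\beta_1=0$. The map to $\beta_0$ intertwines the Laplacian with $\Delta_{F'}-\partial_y^2$. Hence $N_{F\times S^1}(t)\le Ct\,N_F(t)$.

In proving convergence and invariance we may thus assume that $\Gamma_0=\Gamma$ and that $\dim M$ is even. For $X$ as in Section 4, we have $\alpha(\partial X)=\alpha(\partial M_1)$ by [GS].

**Proof of Theorem 0.2.** Choose $\beta$ with $w<\beta<\alpha(\partial M)$. By (3.1) and Lemma 1.1,

$$\Big|s\frac d{ds}\xi_M(sB\pm\varepsilon)\Big|\le Cs^{w-\beta}.$$

So the limit (3.3) exists. The same two results give $|\Lambda(t)|\le C|t|^{\beta-w}$, and Corollary 4.2 proves the invariance. The last assertion is Lemma 2.1, applied to a torsion-free nilpotent subgroup of finite index. $\square$

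**Proof of Theorem 0.1.** Part (a) is Proposition 6.1(a). If $\alpha>p-1$ then $\int_0^1N_{\partial X}(t)t^{-p}dt<\infty$. So (b) follows from Proposition 6.1(b) and Corollary 4.2.

For (c), restriction to a free abelian subgroup of finite index is injective on cohomology. Hence $\tau$ is nonzero on some subgroup $\mathbb Z^p\subset\Gamma$. Fix a cutoff function on the corresponding $\Gamma$-cover of $T^p$. Then $\int_{T^p}\omega_\tau\ne0$.

Let $M=T^{p-1}\times[0,1]$, with a flat product metric. Let $\phi:[0,1]\to[0,1]$ be smooth, equal to $0$ near $0$ and to $1$ near $1$. Define

$$\nu_j:M\to T^{p-1}\times\mathbb R/\mathbb Z=T^p,\qquad\nu_j(x,y)=(x,j\phi(y)),\qquad j=0,1.$$

The two maps are homotopic, so the identity of $M$ is an oriented-homotopy equivalence over $B\Gamma$. They also agree near $\partial M$. With the pulled-back cutoff functions, the two sets of boundary data are therefore identical.

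On the other hand, $\int_ML(TM)\wedge\nu_j^*\omega_\tau$ vanishes for $j=0$ and is nonzero for $j=1$. So no boundary term makes (0.1) invariant. Finally, $\partial M'$ is a disjoint union of copies of $\mathbb R^{p-1}$. Hence $N_{\partial M}(t)$ is a positive multiple of $t^{p-1}$, and $\alpha(\partial M)=p-1$. $\square$

**Examples.** (a) Let $Y$ be any compact oriented manifold with boundary, and put $M=Y\times T^n$ and $\Gamma=\mathbb Z^n$. Separation of variables on $\partial Y\times\mathbb R^n$ gives $\alpha(\partial M)\ge n$. So Theorem 0.1 applies to every class. The example in [LLP, Section 12] has this form, with $\partial Y=S^{4N-1}$, and the gap assumption restricts it to $n\le4N-2$. For larger $n$ one has $\alpha=n$. The top class is then covered by Theorem 0.1, though not by Theorem 0.2.

(b) Let $Q$ be a closed nilmanifold of dimension $n$, let $\Gamma=\pi_1(Q)$, and let $\partial M=S^{b+n-1}\times S^b\times Q$ with $b\ge2$. The small spectrum of the middle differential consists of two copies of that of the Laplacian on functions on the universal cover of $Q$. So there is no gap, and $\alpha(\partial M)$ is the growth degree $r_1+\dots+r_n$. By Lemma 2.1, Theorem 0.2 applies to every class of degree $p<n$.

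**Proof of Corollary 0.3.** Choose the metric and the cutoff function to be products near $F$. The two local integrals add up to $\int_ML(TM)\wedge\omega_\tau$, and the two eta invariants cancel by (3.4). $\square$

**Proof of Corollary 0.4.** Apply Theorem 0.1(b) or Theorem 0.2 to each summand in Corollary 0.3. $\square$

For virtually abelian groups, the bound $p-1$ is optimal in Corollary 0.4 as well. Gluing $(-M,\nu_0)$ to the two manifolds $(M,\nu_j)$ from the proof of Theorem 0.1(c) gives maps $T^p\to T^p$ of degrees $0$ and $1$.
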